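\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Cb}{C_b}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Continuity of nonlinear eigenvalues by projection]{A short proof of the continuity of nonlinear eigenvalues in $\CD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Honda and Portegies proved that the Krasnoselskii eigenvalues of $\CD(K,\infty)$ spaces are upper semicontinuous under measured Gromov-Hausdorff convergence, and continuous under a compactness assumption. We give a short proof of this theorem, with unchanged hypotheses. Upper and lower semicontinuity follow from one inequality, obtained by projecting onto a sublevel set of the Cheeger energy. When the Sobolev embedding is compact, the same projection shows that the min-max values are eigenvalues, also for the $p$-Laplacian with $1<p<\infty$.
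\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed Riemannian manifold, the $k$-th eigenvalue of the Laplacian is the lowest level at which a sublevel set of the Dirichlet energy contains the unit sphere of a $k$-dimensional subspace of $L^2$. It is a classical problem to decide when these numbers pass to the limit along a sequence of spaces converging in the measured Gromov-Hausdorff sense. For manifolds of bounded diameter, they do so under sectional curvature bounds, by Fukaya \cite{Fukaya}, and under a lower Ricci bound, by Cheeger and Colding \cite{CC}.

For the $\CD(K,\infty)$ spaces of Lott, Villani and Sturm \cite{LV,Sturm}, the role of the Dirichlet energy is played by the Cheeger energy $\Ch$. Gigli, Mondino and Savar\'e \cite{GMS} established the Mosco convergence of these energies and a Rellich type theorem. They deduced spectral convergence in the $\RCD(K,\infty)$ case, where $\Ch$ is a quadratic form.

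In general $\Ch$ is only convex and $2$-homogeneous, and the Laplacian is nonlinear. Spheres of subspaces are then replaced by compact symmetric subsets $V$ of the unit sphere of $L^2$, and dimension by the Krasnoselskii genus $\gamma$:
\[
\lambda_k(\Ch):=\inf_{\gamma(V)\geq k}\ \sup_{v\in V}\Ch(v).
\]
In this note we give new proofs of the two results of Ambrosio, Honda and Portegies \cite{AHP} on these numbers.
\begin{itemize}
\item Along a convergent sequence of $\CD(K,\infty)$ spaces, $\lambda_k$ is upper semicontinuous, and it is continuous under a uniform tail estimate. This is the main theorem \cite[Thm.~4.3]{AHP}, stated below as Theorem~\ref{thm:main}.
\item If the Sobolev embedding is compact, each finite $\lambda_k$ is an eigenvalue, with the expected multiplicity. This is \cite[Thm.~7.4]{AHP}, stated below as Theorem~\ref{thm:eigen}.
\end{itemize}

Like \cite{AHP}, we start from the two theorems of \cite{GMS} just mentioned. They concern single sequences of functions. The difficulty is to move a whole set $V$ from one space to another without lowering its genus. For upper semicontinuity, \cite{AHP} composes with almost optimal transport maps, provided by a theorem of Pratelli \cite{Pratelli}, and then regularizes by the heat flows, which have to be shown to converge in energy. For lower semicontinuity, it proves that the sublevel sets are uniformly totally bounded, extracts a Hausdorff limit of almost optimal sets, and uses the semicontinuity of the genus.

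We replace both arguments by one observation. A sublevel set $\{\Ch\leq\lambda\}$ is closed, convex and symmetric, so the nearest point projection onto it is continuous and odd. Hence, for a competitor $V$ of genus at least $k$,
\[
\max_{v\in V}\dist\bigl(v,\{\Ch\leq\lambda\}\bigr)\leq\epsilon<1
\qquad\Longrightarrow\qquad
\lambda_k(\Ch)\leq\frac{\lambda}{(1-\epsilon)^2}.
\]
The hypothesis can be checked one function at a time. Once Skorokhod's representation theorem has placed all the $L^2$ spaces in one Hilbert space, each half of the main theorem takes a few lines. Of the genus, this proof uses only the definition.

Let us describe the closest earlier arguments. On a fixed function space, the convergence of such min-max values under $\Gamma$-convergence was proved by Champion and De Pascale \cite{CDP}, and more generally by Degiovanni and Marzocchi \cite{DMar} and Degiovanni and Mazzoleni \cite{DMaz}. These works also need two different constructions. The upper bound goes through a finite net of $V$ and a finite-dimensional approximation, and the lower bound through Hausdorff limits and the semicontinuity of the genus. The idea of moving a competitor by a nearest point projection is already in the upper bound of \cite{CDP}, where the target is the convex hull of finitely many functions. Our contribution is to project onto the whole sublevel set, and to notice that this one map gives the upper bound, the lower bound and the eigenfunctions. Viewing convergence of energies through their sublevel sets is in the spirit of Kuwae and Shioya \cite{KS}. Our use of Skorokhod's theorem is a variant of the comparison of $L^2$ spaces by transport in \cite{AHP,GTS}.

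Finally, the method gives two extensions. Upper semicontinuity holds with no curvature assumption (Remark~\ref{rem:nocurv}). Moreover, the existence of eigenfunctions extends to the $p$-Cheeger energy for every $p\in(1,\infty)$ (Theorem~\ref{thm:p}). This was asked in \cite{AHP}, and was proved for $p\geq2$ by Shimoyama \cite{Shimoyama} by means of mirror flows.

\section{Notation and preliminary results}

A metric measure space $(X,d,\meas)$ will be a complete separable metric space with a Borel probability measure of full support. We write $\Cb(Z)$ for the bounded continuous functions on a metric space $Z$. Weak convergence of measures is understood in duality with $\Cb(Z)$.

\smallskip\noindent
{\bf $L^2$-strong convergence.} Let $\meas_i\to\meas$ be weakly convergent probability measures on $Z$. Functions $f_i\in L^2(\meas_i)$ converge \emph{$L^2$-strongly} to $f\in L^2(\meas)$ if
\begin{equation}\label{eq:strong}
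\int f_i\varphi\,d\meas_i\to\int f\varphi\,d\meas\quad\forall\varphi\in\Cb(Z),
\qquad
\limsup_{i\to\infty}\|f_i\|_{L^2(\meas_i)}\leq\|f\|_{L^2(\meas)}.
\end{equation}

\smallskip\noindent
{\bf Skorokhod representation.} If Borel probability measures $\meas_i$ converge weakly to $\meas$ on a separable metric space $Z$, there are $Z$-valued random variables $Y_i$, $Y$ on a single probability space $(\Omega,\mathbb{P})$, with laws $\meas_i$, $\meas$, such that $Y_i\to Y$ almost surely \cite[Thm.~6.7]{Billingsley}.

\smallskip\noindent
{\bf Projections.} Let $C$ be a nonempty closed convex subset of a real Hilbert space $H$. Each $u\in H$ has a unique nearest point $P(u)$ in $C$, and $P$ is $1$-Lipschitz \cite[Thm.~5.2, Prop.~5.3]{Brezis}. If $C$ is symmetric, that is $C=-C$, uniqueness shows that $P$ is odd.

\smallskip\noindent
{\bf Energies.} We call $E:H\to[0,\infty]$ an \emph{energy} if it is convex and lower semicontinuous, $E(0)=0$, and $E(tu)=t^2E(u)$ for all real $t\neq0$. Our example is the Cheeger energy on $L^2(\meas)$, see \cite{AGS}:
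\[
\Ch(f):=\inf\left\{\liminf_{n\to\infty}\int|\nabla f_n|^2\,d\meas:\ f_n\text{ bounded and Lipschitz},\ f_n\to f\text{ in }L^2(\meas)\right\},
\]
where $|\nabla f_n|$ is the local Lipschitz constant.

\smallskip\noindent
{\bf $\CD(K,\infty)$ spaces.} For $K\in\R$, the $\CD(K,\infty)$ condition asks that any two probability measures with finite second moment and finite entropy relative to $\meas$ be joined by a $W_2$-geodesic along which the entropy satisfies the $K$-convexity inequality \cite{LV,Sturm}. It will enter only through Theorem~\ref{thm:GMS}.

\section{The Krasnoselskii spectrum and sublevel sets}

Let $W$ be a real Banach space. The genus $\gamma(V)$ of a nonempty symmetric set $V\subset W$ is the least $m$ for which there is an odd continuous map $V\to\R^m\setminus\{0\}$. It is $\infty$ if there is no such $m$, and $\gamma(\emptyset)=0$. By composing maps one sees that
\begin{equation}\label{eq:odd}
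\gamma(h(V))\geq\gamma(V)\qquad\text{whenever $h:V\to W$ is odd and continuous.}
\end{equation}
For $k\geq1$, let $\F_k(W)$ be the family of compact symmetric subsets of the unit sphere of $W$ with genus at least $k$. For $E:W\to[0,\infty]$ put
\[
\lambda_k(E):=\inf_{V\in\F_k(W)}\ \sup_{v\in V}E(v),\qquad\text{with }\inf\emptyset=\infty.
\]

\begin{lemma}[Projection lemma]\label{lem:proj}
Let $E$ be an energy on a Hilbert space $H$, let $\lambda\in[0,\infty)$, and let $P$ be the projection onto $C=\{E\leq\lambda\}$. If $\|P(v)\|\geq r>0$ for all $v$ in a compact symmetric set $V$ with $\gamma(V)\geq k$, then $\lambda_k(E)\leq\lambda/r^2$. In particular, for $V\in\F_k(H)$,
\begin{equation}\label{eq:key}
\max_{v\in V}\dist(v,C)\leq\epsilon<1
\qquad\Longrightarrow\qquad
\lambda_k(E)\leq\frac{\lambda}{(1-\epsilon)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The set $C$ is nonempty, closed, convex and symmetric, so $h(v):=P(v)/\|P(v)\|$ is odd and continuous on $V$. By \eqref{eq:odd} we have $h(V)\in\F_k(H)$, and by homogeneity $E\leq\lambda/r^2$ on $h(V)$. For \eqref{eq:key}, note that $\|P(v)\|\geq\|v\|-\dist(v,C)\geq1-\epsilon$.
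\end{proof}

\section{Setup and main result}

Let $(X_i,d_i,\meas_i)$ and $(X,d,\meas)$ be $\CD(K,\infty)$ spaces, with Cheeger energies $\Ch^i$ and $\Ch$. Until the end of Section~\ref{sec:lower} we assume that they all lie isometrically in one metric space $(Z,\rho)$, in which $\meas_i\to\meas$ weakly. We may take $Z$ complete and separable, by passing to the completion of a separable subspace containing all the spaces.

The following facts are \cite[Thm.~6.8 and Thm.~6.3]{GMS}, and are quoted in \cite{AHP} as well. They also apply to every subsequence of the spaces.

\begin{theorem}[Gigli, Mondino, Savar\'e]\label{thm:GMS}
In this setting the following hold.
\begin{itemize}
\item[(a)] Every $f\in L^2(\meas)$ is the $L^2$-strong limit of functions $f_i\in L^2(\meas_i)$ such that $\limsup_i\Ch^i(f_i)\leq\Ch(f)$.
\item[(b)] If $f_i\to f$ $L^2$-strongly, then $\Ch(f)\leq\liminf_i\Ch^i(f_i)$.
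\item[(c)] A sequence $f_i\in L^2(\meas_i)$ has an $L^2$-strongly convergent subsequence if, for some (equivalently, every) $\bar x\in Z$,
\[
\sup_i\bigl(\|f_i\|^2_{L^2(\meas_i)}+\Ch^i(f_i)\bigr)<\infty,
\qquad
\lim_{R\to\infty}\sup_i\int_{Z\setminus B_R(\bar x)}f_i^2\,d\meas_i=0.
\]
\end{itemize}
\end{theorem}

We can now state the theorem to be proved.

\begin{theorem}[Convergence of eigenvalues, {\cite[Thm.~4.3]{AHP}}]\label{thm:main}
For every $k\geq1$,
\begin{equation}\label{eq:upper}
\limsup_{i\to\infty}\lambda_k(\Ch^i)\leq\lambda_k(\Ch).
\end{equation}
Suppose moreover that there are $A,B\geq0$ and $\bar x\in Z$ such that, for all $i$,
\begin{equation}\label{eq:tail}
\int\rho^2(x,\bar x)f^2(x)\,d\meas_i(x)\leq A\int f^2\,d\meas_i+B\,\Ch^i(f)
\qquad\forall f\in L^2(\meas_i).
\end{equation}
Then, for every $k\geq1$,
\begin{equation}\label{eq:lower}
\liminf_{i\to\infty}\lambda_k(\Ch^i)\geq\lambda_k(\Ch).
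\end{equation}
\end{theorem}

Infinite values of $\lambda_k$, which occur for one-point spaces, are allowed. The only preparation needed is a common ambient space.

\begin{lemma}\label{lem:common}
There are a Hilbert space $H$ and linear isometric embeddings $J_i:L^2(\meas_i)\to H$ and $J:L^2(\meas)\to H$ such that $J_if_i\to Jf$ in $H$ whenever $f_i\to f$ $L^2$-strongly. The same holds along subsequences.
\end{lemma}

\begin{proof}
Take a Skorokhod representation $Y_i\to Y$ of $\meas_i\to\meas$, and set $H=L^2(\Omega,\mathbb{P})$, $J_if=f\circ Y_i$ and $Jf=f\circ Y$. For $\varphi\in\Cb(Z)$,
\[
\|J_if_i-Jf\|_H\leq\|f_i-\varphi\|_{L^2(\meas_i)}+\|\varphi\circ Y_i-\varphi\circ Y\|_H+\|\varphi-f\|_{L^2(\meas)}.
\]
The middle term tends to $0$ by dominated convergence. Expanding the square and using \eqref{eq:strong}, we see that the upper limit of the first term is at most the last term. The last term can be made arbitrarily small, since $\Cb(Z)$ is dense in $L^2(\meas)$.
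\end{proof}

In the next two sections we regard $L^2(\meas_i)$ and $L^2(\meas)$ as closed subspaces of $H$, and we set $\Ch^i$ and $\Ch$ equal to $+\infty$ outside them. This gives energies on $H$ with the same values $\lambda_k$, because a set on which the energy is finite lies in the corresponding subspace.

\section{Upper semicontinuity of the spectrum}

\begin{proof}[Proof of \eqref{eq:upper}]
We may assume $\lambda_k(\Ch)<\infty$. Fix a real $\lambda>\lambda_k(\Ch)$ and $V\in\F_k(H)$ with $\Ch<\lambda$ on $V$, and put $C_i=\{\Ch^i\leq\lambda\}$. By Theorem~\ref{thm:GMS}(a) and Lemma~\ref{lem:common}, $\dist(v,C_i)\to0$ for each $v\in V$. These distance functions are $1$-Lipschitz and $V$ is compact, so
\[
\epsilon_i:=\max_{v\in V}\dist(v,C_i)\to0.
\]
By \eqref{eq:key}, $\lambda_k(\Ch^i)\leq\lambda/(1-\epsilon_i)^2$ for large $i$. Let $i\to\infty$ and then $\lambda\downarrow\lambda_k(\Ch)$.
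\end{proof}

\begin{remark}\label{rem:nocurv}
Only part (a) of Theorem~\ref{thm:GMS} was used. That part is valid with no curvature bound, see \cite[Thm.~4.4]{Gigli} and \cite{NRV}, and therefore so is \eqref{eq:upper}.
\end{remark}

\section{Lower semicontinuity of the spectrum}\label{sec:lower}

\begin{proof}[Proof of \eqref{eq:lower}]
We may assume that $\liminf_i\lambda_k(\Ch^i)$ is finite. Fix a larger real number $\lambda$ and put $C=\{\Ch\leq\lambda\}$. Along a subsequence there are $V_i\in\F_k(H)$ with $\Ch^i\leq\lambda$ on $V_i$. Let $v_i$ be a point of $V_i$ farthest from $C$. By \eqref{eq:tail},
\[
\int_{Z\setminus B_R(\bar x)}v_i^2\,d\meas_i\leq\frac{A+B\lambda}{R^2}.
\]
So, by Theorem~\ref{thm:GMS}(c), a further subsequence of $(v_i)$ converges $L^2$-strongly to some $v$, and $v\in C$ by Theorem~\ref{thm:GMS}(b). Along this subsequence, Lemma~\ref{lem:common} gives
\[
\epsilon_i:=\max_{w\in V_i}\dist(w,C)=\dist(v_i,C)\leq\|v_i-v\|_H\to0.
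\]
By \eqref{eq:key}, $\lambda_k(\Ch)\leq\lambda/(1-\epsilon_i)^2$ for large $i$. Hence $\lambda_k(\Ch)\leq\lambda$, and we let $\lambda$ decrease to the lower limit.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Existence of eigenfunctions}

We now derive the second result of \cite{AHP} from Lemma~\ref{lem:proj}. Here $(X,d,\meas)$ is any metric measure space, $H=L^2(\meas)$, and $S$ is the unit sphere of $H$. In place of the gradient flow on $S$ constructed in \cite{AHP}, we apply the map $u\mapsto P(2u)$ once. This step is a relative of the inverse and proximal power iterations for Rayleigh quotients \cite{HL,BHPG}. The count of genera at the end is the usual Lusternik-Schnirelmann one \cite[Ch.~II, Lem.~5.6]{Struwe}.

\subsection{Eigenfunctions as fixed points}

The subdifferential $\partial\frac12\Ch(u)$ at a point of finite energy is the set of $\xi\in H$ such that
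\[
\langle\xi,v-u\rangle\leq\tfrac12\Ch(v)-\tfrac12\Ch(u)\qquad\forall v\in H.
\]
When this set is nonempty, $-\Delta u$ denotes its element of least norm. Taking $v=tu$ and letting $t\to1$ from both sides gives
\begin{equation}\label{eq:euler}
\langle\xi,u\rangle=\Ch(u)\qquad\forall\xi\in\partial\tfrac12\Ch(u).
\end{equation}

\begin{lemma}\label{lem:fixed}
Let $\lambda\in(0,\infty)$ and let $P$ be the projection onto $C=\{\Ch\leq\lambda\}$. If $u\in S$ and $P(2u)=u$, then $-\Delta u=\lambda u$.
\end{lemma}

\begin{proof}
For $v\in C$, the function $t\mapsto\|2u-(u+t(v-u))\|^2$ on $[0,1]$ is smallest at $t=0$. Differentiating gives $\langle u,v\rangle\leq1$. If now $v\in H$ and $\Ch(v)<s<\infty$, then $\sqrt{\lambda/s}\,v\in C$. Letting $s\downarrow\Ch(v)$, we get
\begin{equation}\label{eq:young}
\langle u,v\rangle\leq\Bigl(\frac{\Ch(v)}{\lambda}\Bigr)^{1/2}\leq1+\frac{\Ch(v)-\lambda}{2\lambda}\qquad\forall v\in H.
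\end{equation}
Since $u\in C$, the choice $v=u$ shows that $\Ch(u)=\lambda$. Then \eqref{eq:young} says that $\lambda u\in\partial\frac12\Ch(u)$. By \eqref{eq:euler}, every element of this set has norm at least $\lambda=\|\lambda u\|$.
\end{proof}

\subsection{Existence and multiplicity}

We shall use the standard properties of the genus in Banach spaces \cite[Ch.~II, Prop.~5.4]{Struwe}. It is monotone, and it is subadditive on closed symmetric sets. Every compact symmetric set $V$ with $0\notin V$ has an open symmetric neighborhood $U$ with $\gamma(\overline U)=\gamma(V)<\infty$, where $U=\emptyset$ if $V=\emptyset$.

\begin{theorem}[{\cite[Thm.~7.4]{AHP}}]\label{thm:eigen}
Suppose that $S_t:=\{u\in S:\ \Ch(u)\leq t\}$ is compact for every $t\geq0$, and that
\[
\lambda_k(\Ch)=\dots=\lambda_{k+\ell-1}(\Ch)=\lambda<\infty
\]
for some $k,\ell\geq1$. Then $K_\lambda:=\{u\in S:\ -\Delta u=\lambda u\}$ has genus at least $\ell$. In particular it is nonempty, and it is infinite if $\ell>1$.
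\end{theorem}

\begin{proof}
Choose an open symmetric $U\supset S_\lambda$ with $\gamma(\overline U)=\gamma(S_\lambda)$. The compact sets $S_t\setminus U$ decrease to $\emptyset$ as $t\downarrow\lambda$, so $S_t\subset U$ for some $t>\lambda$. Since $S_t$ contains a member of $\F_{k+\ell-1}(H)$,
\[
\gamma(S_\lambda)\geq k+\ell-1.
\]
If $\lambda=0$ this suffices, because the elements of $S_0$ minimize $\Ch$ and thus lie in $K_0$.

Let $\lambda>0$ and let $P$ be the projection onto $C=\{\Ch\leq\lambda\}$. For $u\in S_\lambda\subset C$,
\[
2-\|P(2u)\|\leq\|2u-P(2u)\|\leq\|2u-u\|=1.
\]
The second inequality is strict unless $P(2u)=u$. Hence $\|P(2u)\|>1$ on $S_\lambda\setminus N$, where
\[
N:=\{u\in S_\lambda:\ P(2u)=u\}
\]
is compact and symmetric. By Lemma~\ref{lem:fixed}, $N\subset K_\lambda$.

Choose an open symmetric $U'\supset N$ with $\gamma(\overline{U'})=\gamma(N)$, and put $D=S_\lambda\setminus U'$. By compactness there is $r>1$ with $\|P(2u)\|\geq r$ on $D$. If $\gamma(D)\geq k$, Lemma~\ref{lem:proj} with $V=2D$ would give $\lambda\leq\lambda/r^2$, which is false. Therefore $\gamma(D)\leq k-1$, and
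\[
\gamma(K_\lambda)\geq\gamma(N)=\gamma(\overline{U'})\geq\gamma(S_\lambda)-\gamma(D)\geq\ell.
\]
The last assertion holds because finite symmetric subsets of $S$ have genus at most $1$.
\end{proof}

\begin{remark}
In \cite{AHP} the genus bound is phrased for the set of $u\in S$ with $\Ch(u)=\lambda$ at which $\Phi:=\Ch-L\|\cdot\|^2$ has zero descending slope. There $L>\lambda+1$, and $\Phi$ is restricted to $\{\|v\|\leq1,\ \Ch(v)\leq\lambda+1\}$. That set contains $K_\lambda$. Indeed, if $u\in K_\lambda$ then $\Ch(u)=\lambda$ by \eqref{eq:euler}, and for $\|v\|\leq1$
\[
\Phi(v)-\Phi(u)\geq2\lambda\langle u,v-u\rangle+\lambda(1-\|v\|^2)=-\lambda\|v-u\|^2.
\]
\end{remark}

\subsection{Other exponents}

Let $1<p<\infty$ and $q=p/(p-1)$. Define $\Ch_p$ on $L^p(\meas)$ like $\Ch$, with $p$ in place of $2$. It is convex, even, lower semicontinuous and $p$-homogeneous. Let $-\Delta_pu$ be the element of least $L^q$ norm in $\partial\frac1p\Ch_p(u)$, and let $S$ now be the unit sphere of $L^p(\meas)$.

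\begin{theorem}\label{thm:p}
Suppose that the sets $\{u\in S:\ \Ch_p(u)\leq t\}$ are compact in $L^p(\meas)$, and that $\lambda_k(\Ch_p)=\dots=\lambda_{k+\ell-1}(\Ch_p)=\lambda<\infty$. Then the solutions $u\in S$ of $-\Delta_pu=\lambda|u|^{p-2}u$ form a set of genus at least $\ell$.
\end{theorem}

\begin{proof}
As $L^p(\meas)$ is uniformly convex, every minimizing sequence for the distance from a point $u$ to a nonempty closed convex set converges. So the nearest point $P(u)$ exists and is unique. It depends continuously on $u$, because $(P(u_n))$ is such a sequence when $u_n\to u$. The proofs of Lemma~\ref{lem:proj} and Theorem~\ref{thm:eigen} therefore apply with $r^p$ in place of $r^2$, once we have the analogue of Lemma~\ref{lem:fixed}.

For this, let $\lambda>0$, let $P$ be the projection onto $\{\Ch_p\leq\lambda\}$, and let $u\in S$ satisfy $P(2u)=u$. Put $u^*=|u|^{p-2}u$, so that $\langle u^*,u\rangle=\|u^*\|_q=1$. Differentiating $\|u-t(v-u)\|_p^p$ at $t=0$ gives $\langle u^*,v\rangle\leq1$ whenever $\Ch_p(v)\leq\lambda$. By scaling and concavity,
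\[
\langle u^*,v\rangle\leq\Bigl(\frac{\Ch_p(v)}{\lambda}\Bigr)^{1/p}\leq1+\frac{\Ch_p(v)-\lambda}{p\lambda}\qquad\forall v\in L^p(\meas).
\]
As before, $\Ch_p(u)=\lambda$ and $\lambda u^*\in\partial\frac1p\Ch_p(u)$. Every $\xi$ in this subdifferential satisfies $\langle\xi,u\rangle=\lambda$, as in \eqref{eq:euler}, and so $\|\xi\|_q\geq\|\lambda u^*\|_q$. Thus $-\Delta_pu=\lambda u^*$.
\end{proof}

\end{document}
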